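\documentclass[prb,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Allowed and enforced Weyl points in $PT$ invariant lattices with gauge fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gauge fluxes can make Weyl points compatible with the product of inversion ($P$) and time reversal ($T$). Here we determine when this happens and which semimetals result. The square of $PT$ attaches a sign to each of the eight inequivalent inversion centers of a crystal. For every magnetic space group containing $PT$, we prove that Weyl points are possible if and only if exactly four of these signs are negative. For translations combined with $PT$, or with $P$ and $T$ separately, we then give necessary and sufficient conditions on the positions and charges of the nodes, for any number of filled bands. Each allowed configuration is realized with finite-range hoppings and with all the nodes at the Fermi level. Four classes with both $P$ and $T$ admit Weyl points. With an odd number of filled bands, three of them contain no band insulator, and their minimal numbers of simple Weyl cones are exactly $4$, $8$ and $12$. Finally, we show that at $\pi$ flux the enforced degeneracies persist in the many-body spectrum with twisted boundary conditions, for interactions of any strength.
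\end{abstract}

\maketitle

\section{Introduction}

A Weyl point is an isolated band touching that emits a quantized Berry flux \cite{wan11,armitage18}. Without symmetries, the only restriction on a set of such points is that their charges add up to zero \cite{nielsen81,mathai17}. Crystal symmetries impose further rules. These are known in detail for ordinary crystals, where they lead to Kramers--Weyl points \cite{chang18}, to single pairs of double Weyl points \cite{wang22} and to lists of minimal configurations \cite{xue26,pang26}.

The strongest rule concerns inversion ($P$) and time reversal ($T$). Their product normally fixes every momentum and reverses the Berry curvature, so all the charges vanish. Lepori, Fulga, Trombettoni and Burrello \cite{lepori16} pointed out that gauge potentials offer a way out. The physical $PT$ operation includes a gauge transformation, which may shift the momentum. They showed that the $\pi$-flux cubic lattice, proposed for cold atoms in Ref.~\onlinecite{dubcek15}, and some related models are Weyl semimetals with both $P$ and $T$. A similar effect occurs for Majorana fermions in Kitaev spin liquids \cite{obrien16}.

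These models are now part of the theory of projective crystal symmetries \cite{chen23,zhang25}. It is known that fluxes can change the sign of $(PT)^2$ \cite{zhao21}. The action of $PT$ as an antiunitary half translation of the Brillouin zone (BZ) has been formulated in general by Zhang, Wang and Zhao, who also discuss phases enforced by projective symmetries \cite{zhang26}. For unitary glides in momentum space, the Weyl charges in a fundamental domain cancel only modulo two \cite{fonseca24}, and their configurations have been classified by twisted homology \cite{douwes25}.

Here we solve the existence and configuration problems for $PT$. Our first result is a gauge-invariant test, valid for any flux pattern and any magnetic space group containing $PT$, that decides whether Weyl points can exist. Our main result is the complete list of the configurations of nodes compatible with translations and $PT$, or with translations, $P$ and $T$. The necessary conditions combine the momentum shift with two known facts, which we rederive: the Diophantine equation for the Hall conductance \cite{dana85} and a parity rule for time-reversal invariant bands on a sphere \cite{gat17}. To our knowledge, the test, the sufficiency of the conditions and the resulting sharp counts of Weyl cones are new.

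We derive the test first and apply it to the models of Ref.~\onlinecite{lepori16}. We then obtain the list of configurations, and finally consider superlattices and interactions. The constructions that prove sufficiency are given in the appendices.

\section{Lattice models with $0$ and $\pi$ flux}
\label{sec:signs}

We consider three-dimensional tight-binding Hamiltonians with finitely many orbitals per cell and hoppings of finite range. A physical symmetry is a geometric operation followed by a site-dependent unitary transformation. We assume that these operators obey the group law up to overall phases. For a $U(1)$ gauge field on a connected lattice this is automatic, because a gauge transformation commuting with $H$ is constant. The phases, up to redefinitions of the operators, specify the \emph{symmetry class}.

Let $L_{\vec a}$, with $\vec a\in\Z^3$, be the magnetic translations, and let $\Theta=PT$. For now only this product is required to be a symmetry. The operator $L_{\vec a}\Theta$ is the $PT$ operation centered at $\vec a/2$. Its square is a phase that commutes with an antiunitary operator, hence
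\begin{equation}
s(\vec a)=(L_{\vec a}\Theta)^2=\pm1 .
\label{signs}
\end{equation}
This sign depends neither on the gauge nor on the phases chosen for $L_{\vec a}$ and $\Theta$. With $\eta(\vec a)=s(\vec a)s(0)$, Eq.~\eqref{signs} reads
\begin{equation}
\Theta L_{\vec a}\Theta^{-1}=\eta(\vec a)L_{\vec a}^{-1}.
\label{theta}
\end{equation}
Applying it to $L_{\vec a}L_{\vec b}$, which represents $\vec a+\vec b$, we get
\begin{equation}
\begin{split}
L_{\vec a}L_{\vec b}&=f(\vec a,\vec b)\,L_{\vec b}L_{\vec a},\\
f(\vec a,\vec b)&=\eta(\vec a)\eta(\vec b)\eta(\vec a+\vec b).
\end{split}
\label{flux}
\end{equation}
The flux through each face of the cell is therefore $0$ or $\pi$. Being a commutator, $f$ is multiplicative in each argument. From $f(\vec b,\vec b)=1$ we obtain $\eta(2\vec b)=1$, and then $f(\vec a,2\vec b)=1$ gives $\eta(\vec a+2\vec b)=\eta(\vec a)$. Thus $s$ is a function on the eight inequivalent inversion centers $\vec a\in\Z_2^3$.

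Let $\Lambda\supset2\Z^3$ be the lattice of the translations that commute with all the others. By Eq.~\eqref{flux}, $\eta$ is a character on $\Lambda$. In the spirit of Herring's criterion \cite{herring37}, we define $\Sigma=\sum_{\vec a\in\Z_2^3}s(\vec a)$. Then
\begin{equation}
\Sigma^2=\sum_{\vec b\in\Z_2^3}\eta(\vec b)\sum_{\vec a\in\Z_2^3}f(\vec a,\vec b)
=8\!\!\sum_{\vec b\in\Lambda/2\Z^3}\!\!\eta(\vec b).
\end{equation}
Hence $\Sigma=0$ exactly when $\eta$ is nontrivial on $\Lambda$.

An alternating form on $\Z_2^3$ has rank zero or two, and every basis of $\Z_2^3$ lifts to a basis of $\Z^3$. We can thus choose primitive vectors $\vec e_j$ with $\vec e_3\in\Lambda$ and
\begin{equation}
L_1L_2=(-1)^{\varphi}L_2L_1,\qquad \varphi\in\{0,1\}.
\end{equation}
The magnetic cell contains $m=1+\varphi$ primitive cells. The eigenvalues $e^{ik_1}$, $e^{imk_2}$, $e^{ik_3}$ of $L_1$, $L_2^m$, $L_3$ label the magnetic BZ. For $\varphi=1$ the operator $L_2$ shifts $k_1$ by $\pi$, so the bands repeat twice. We remove this repetition by using the \emph{reduced} BZ, with coordinates
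\begin{equation}
\vec p=(mk_1,mk_2,k_3)\mod 2\pi .
\end{equation}

Suppose that the bands $n$ and $n+1$ of the magnetic BZ touch only at isolated nodes. The charge $q(\vec p)$ is the Chern number of the lowest $n$ bands on a small sphere around $\vec p$, and it vanishes away from the nodes. We call a node a Weyl point if $q\neq0$. We call it a simple cone if it is twofold and splits linearly in all directions, in which case $q=\pm1$.

By Eq.~\eqref{theta}, $L_{\vec a}\psi=\lambda\psi$ implies $L_{\vec a}\Theta\psi=\eta(\vec a)\lambda\Theta\psi$. If $\Sigma\neq0$, then $\eta=1$ on $\Lambda$, and one of the antiunitary operators $\Theta$ and $L_2\Theta$ fixes every point of the magnetic BZ. Since complex conjugation reverses Chern numbers, the charge of any isolated node vanishes.

If $\Sigma=0$, we can take $\eta(\vec e_3)=-1$. After adding $\vec e_3$ to the other primitive vectors if needed, we also have $\eta(\vec e_1)=\eta(\vec e_2)=1$. Then
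\begin{equation}
\Theta:\ \vec p\to\vec p+\vec Q,\qquad \vec Q=(0,0,\pi).
\label{shift}
\end{equation}
In Appendix~\ref{app:groups} we construct Weyl points in this case, whatever the other crystal symmetries are. This gives our first result.

\medskip
\noindent\textbf{(I)} \emph{Fix a magnetic space group containing $PT$ and a symmetry class for it. The class contains a Hamiltonian with Weyl points if and only if $(PT)^2=-1$ at exactly four of the eight inversion centers.}
\medskip

A $PT$ invariant Weyl semimetal must therefore look spinless around half of its inversion centers and spinful around the other half.

\subsection*{Cubic lattice with staggered potentials}

For spinless particles the signs are fluxes, as in Refs.~\onlinecite{zhao21,chen23}. Write the $PT$ operation about a given center as $\ket{r}\to g(r)\ket{\bar r}$, so that $s=g(\bar r)/g(r)$. The symmetry requires $H_{\bar r'\bar r}=H_{r'r}^*\,g(r')/g(r)$. If the product of the hoppings along a path from $r$ to $\bar r$ is $A\ne0$, the product along the inverted path is then $sA^*$. The two paths form a loop with amplitude $s|A|^2$. Thus $s=-1$ exactly when this loop encloses a flux $\pi$.

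In the $\pi$-flux cubic lattice, $s=+1$ at the site and at the three link centers, while $s=-1$ at the three plaquette centers. The loop around the cube center bounds three plaquettes, so $s=-1$ there too. Hence $\Sigma=0$ and $\varphi=1$.

Reference~\onlinecite{lepori16} considered the potentials $V_{xyz}\propto(-1)^{x+y+z}$ and $V_{xy}\propto(-1)^{x-y}$. Both preserve $T$ and the site-centered $P$, but only the first destroys the Weyl phase at once. Result (I) explains the difference, since each potential retains only the centers associated with its own translation lattice. For $V_{xyz}$ these are two sites and six plaquette centers, so $\Sigma=-4$ and no Hamiltonian with this symmetry has Weyl points. For $V_{xy}$ they are two centers of each of the four kinds, and $\Sigma=0$. With both potentials they are four sites and four plaquette centers, and again $\Sigma=0$. This accounts for the observation \cite{lepori16} that adding $V_{xy}$ to $V_{xyz}$ can restore the Weyl phase.

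\section{Configurations of the Weyl points}
\label{sec:conf}

From now on we assume $\Sigma=0$. Equation~\eqref{shift} gives
\begin{equation}
q(\vec p+\vec Q)=-q(\vec p).
\label{c1}
\end{equation}
This ensures charge neutrality, but a further condition is needed. Let $C(c)$ be the Chern number of the lowest $n$ bands on a slice $k_3=c$ of the magnetic BZ that contains no nodes. Equation~\eqref{shift} implies
\begin{equation}
C(c+\pi)=-C(c).
\label{flip}
\end{equation}

For $\varphi=1$ the parity of $C$ is fixed by $n$ \cite{dana85}. To see this, let $v(k_1,p_2)$ be the normalized Slater determinant of the lowest $n$ Bloch states on the slice. It can be chosen smooth for $k_1\in\mathbb R$ and periodic in $p_2$, because complex line bundles on a cylinder are trivial. We have $L_2v(k_1,p_2)=g(k_1,p_2)v(k_1+\pi,p_2)$ for some phase $g$, whose winding number $j$ in $p_2$ is independent of $k_1$. Since $L_2^2=e^{inp_2}$ on $v$,
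\begin{equation}
v(k_1+2\pi,p_2)=\frac{e^{inp_2}\,v(k_1,p_2)}{g(k_1,p_2)\,g(k_1+\pi,p_2)}.
\label{dio}
\end{equation}
Up to a sign, $C$ is the winding number $n-2j$ of this transition function. Thus $C\equiv n \pmod 2$.

By Stokes' theorem and Eq.~\eqref{flip}, the total charge between the slices $c$ and $c+\pi$ of the magnetic BZ is $-2C(c)$. Dividing by $m$, we obtain for both values of $\varphi$
\begin{equation}
\sum_{c<p_3<c+\pi}q(\vec p)\equiv\varphi\, n \pmod 2 .
\label{c2}
\end{equation}
Because of Eq.~\eqref{c1}, this condition does not depend on $c$.

\subsection*{Separate $P$ and $T$ symmetries}

Suppose now that $T$ is also a symmetry, with $T^2=\epsilon=\pm1$. Before choosing the $\vec e_j$, we place the origin at a center with $s=\epsilon$. Since $T$ is antiunitary, we can adjust the phases of $P$ and of the $L_j$ so that they commute with it. Then $P^2=1$, and all the relations among the generators are fixed by $(\varphi,\epsilon)$. Up to the choice of origin and axes, there are thus four classes with $\Sigma=0$. With $PT$ alone we take $s(0)=1$, and there are two classes, labeled by $\varphi$.

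Now $T$ maps $\vec p\to-\vec p$ and $P$ maps $\vec p\to\vec Q-\vec p$. Time reversal conjugates the states and also reverses the orientation, so
\begin{equation}
q(-\vec p)=q(\vec p).
\label{c3}
\end{equation}
At the eight momenta $\vec\Gamma\in\{0,\pi\}^3$ we define $\kappa(\vec\Gamma)\in\{0,1\}$ by
\begin{equation}
(-1)^{\kappa(\vec\Gamma)}=\epsilon\,(-1)^{\varphi\,\Gamma_1\Gamma_2/\pi^2}.
\label{kappa}
\end{equation}
This is the square of the antiunitary symmetry that fixes $\vec\Gamma$, and we call $\vec\Gamma$ a Kramers point if $\kappa=1$. Appendix~\ref{app:parity} shows that
\begin{equation}
q(\vec\Gamma)\equiv n\,\kappa(\vec\Gamma)\pmod 2 .
\label{c4}
\end{equation}
Our main result, whose proof is completed in Appendix~\ref{app:models}, is that there are no other restrictions.

\medskip
\noindent\textbf{(II)} \emph{Let $\Sigma=0$ and $n\geq1$. Let $q$ be an integer function on the reduced BZ that is nonzero at finitely many points.}

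\emph{(a) If translations and $PT$ are imposed, $q$ is the charge configuration between the bands $n$ and $n+1$ of some Hamiltonian of the class if and only if Eqs.~\eqref{c1} and \eqref{c2} hold.}

\emph{(b) If translations, $P$ and $T$ are imposed, the same is true if and only if Eqs.~\eqref{c1}, \eqref{c3} and \eqref{c4} hold.}

\emph{In both cases the Hamiltonian can be chosen with finite range, with zero-energy states exactly where $q\neq0$, with $n$ negative bands elsewhere, and with a simple cone wherever $|q|=1$.}
\medskip

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccccc}
Symmetry & Flux & $T^2$ & Kramers & $N_W$ & $N_W$\\
 & $\pi\varphi$ & & points & ($n$ even) & ($n$ odd)\\
\hline
$PT$ & $0$ & -- & -- & $4j$ & $4j$\\
$PT$ & $\pi$ & -- & -- & $8j$ & $4+8j$\\
$P$, $T$ & $0$ & $+1$ & $0$ & $4j$ & $4j$\\
$P$, $T$ & $0$ & $-1$ & $8$ & $4j$ & $8+4j$\\
$P$, $T$ & $\pi$ & $+1$ & $2$ & $8j$ & $4+8j$\\
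$P$, $T$ & $\pi$ & $-1$ & $6$ & $8j$ & $12+8j$\\
\end{tabular}
\end{ruledtabular}
\caption{Possible numbers $N_W$ of nodes in the magnetic BZ when all of them are simple cones. Every value $j=0,1,2,\dots$ occurs. Kramers points are counted in the reduced BZ.}
\label{tab}
\end{table}

Table~\ref{tab} follows by counting. With $PT$ alone, $N_W$ is $2m$ times the number of cones in half of the reduced BZ, and the parity of this number is $\varphi n$. With $P$ and $T$, Eqs.~\eqref{c1} and \eqref{c3} give $q=0$ at the momenta fixed by $P$. By Eq.~\eqref{c4}, a simple cone sits at $\vec\Gamma$ exactly when $n\kappa(\vec\Gamma)$ is odd. All the other cones form quartets $\{\pm\vec p,\pm\vec p+\vec Q\}$, whose number and positions are free.

The models of Ref.~\onlinecite{lepori16} give the smallest nonzero values in three entries of the table. The brick-wall model has $(\varphi,\epsilon)=(0,+)$ and four cones. The spin-$1/2$ model has $(1,-)$, $n=2$ and eight cones. The spinless cubic model has $(1,+)$, $n=1$ and four cones. The last four lie at Kramers points, in line with the antiunitary protection noted in Ref.~\onlinecite{hou16}.

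The other entries describe further phases. At odd $n$, the class $(0,-)$ contains Kramers--Weyl semimetals with inversion symmetry, and the class $(1,-)$ requires at least twelve cones. In both, one can choose freely the chiralities of the Kramers points with $\Gamma_3=0$ without creating any other node. If higher charges are admitted, a single pair of nodes is compatible with $P$ and $T$ (see Appendix~\ref{app:pair}).

Finally, for $\varphi=1$ and odd $n$, $PT$ alone enforces the nodes, although it fixes no momentum. Indeed, every gapped slice has an odd Chern number, which must change sign between $c$ and $c+\pi$. Without $PT$ the same flux and filling admit an insulator, Eq.~\eqref{chern}. In this class the symmetry that usually forbids Weyl points prevents their removal.

\section{Effect of superlattices and interactions}

The enforced nodes survive perturbations of any strength that preserve the class. Take the half-filled $\pi$-flux cubic lattice and add an arbitrary inversion-symmetric potential with odd periods $\ell_x,\ell_y,\ell_z$. The signs $s$ are unchanged, and $n=\ell_x\ell_y\ell_z$ is odd. By Eq.~\eqref{c2} the central bands must touch. If they do so at isolated points, at least four of these have an odd charge.

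The same argument applies to interacting fermions or bosons, once momenta are replaced by boundary twists \cite{niu85}. Let $\Sigma=0$ and $\varphi=1$. Consider any number-conserving Hamiltonian of finite range that is invariant under $L_{\vec a}$ and $\Theta$. We place it on a torus of $\ell_1\times2\ell_2\times\ell_3$ cells, with all $\ell_j$ odd and large compared with the range. On each particle we impose the mutually compatible boundary conditions
\begin{equation}
L_1^{\ell_1}=e^{i\theta_1},\quad L_2^{2\ell_2}=e^{i\theta_2},\quad L_3^{\ell_3}=e^{i\theta_3}.
\end{equation}
If the number of particles per primitive cell is a half-odd integer, the total number $N$ is odd.

The translation $L_2^{\ell_2}$ of all the particles maps the system with twist $\theta_1$ to the one with $\theta_1+\pi$, and its square is $e^{iN\theta_2}$. The operator $\Theta$ shifts $\theta_3$ by $\pi$ and leaves $\theta_1,\theta_2$ unchanged. Suppose that the ground state were nondegenerate for all $\vec\theta$. Its Chern number $C(\theta_3)$ would then be constant, and Eq.~\eqref{flip} would force it to vanish. However, Eq.~\eqref{dio} holds with the ground state in place of $v$ and $N$ in place of $n$, so $C$ is odd.

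We conclude that the ground state is exactly degenerate at some $\vec\theta$, and hence at four distinct twists related by shifts of $\theta_1$ and $\theta_3$ by $\pi$. If the degeneracies are isolated, their charges obey Eqs.~\eqref{c1} and \eqref{c2} with $n=N$ and $\vec p=(2\theta_1,\theta_2,\theta_3)$. The parity of $C$ used here is an instance of the constraint of Lu, Ran and Oshikawa \cite{lu20}. The statement is exact at finite size. It does not imply that Weyl quasiparticles survive, since spontaneous symmetry breaking or topological order can also supply the degeneracy.

\section{Outlook}

The eight values of $(PT)^2$ decide whether a crystal with gauge fluxes can host Weyl points. Together with $T^2$ and the parity of the number of filled bands, they also determine all the possible positions and charges of the nodes in the absence of further symmetries. For spinless particles the test requires only the fluxes through eight loops. The classes with $T^2=1$ can be realized with real hoppings of both signs, which are available in acoustic, photonic and circuit lattices \cite{zhang25}.

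Two questions remain open. Our construction does not minimize the number of orbitals or the hopping range, so a given lattice may admit only some of the configurations in (II). Moreover, rotations and mirrors leave (I) unchanged but add conditions to (II), which have to be worked out for each space group.

\appendix

\section{Charge at a time-reversal invariant momentum}
\label{app:parity}

For $\varphi=0$, or for $\Gamma_1=0$, the operator $T$ maps a small sphere around $\vec\Gamma$ in the magnetic BZ to itself, and its square is $\epsilon$. For $\varphi=1$ and $\Gamma_1=\pi$ the sphere is centered at $k_1=\pi/2$, and we use instead $e^{-i(p_2-\Gamma_2)/2}L_2T$. The three factors commute, so the square is $\epsilon e^{i\Gamma_2}$. In all cases we have an antiunitary symmetry $A$ that reverses the displacement $\vec\delta$ from the center, with $A^2=(-1)^{\kappa(\vec\Gamma)}$.

For each integer $q$ we introduce the local model
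\begin{equation}
h_q(\vec\delta)=\sigma_z\,{\rm Re}\,z+\sigma_x\,{\rm Im}\,z+\sigma_y\delta_3,
\label{local}
\end{equation}
where $z=(\delta_1\pm i\delta_2)^{|q|}$ and the sign is chosen so that the lower band has charge $q$. For $q=0$ we set $z=1$, and the model is gapped. Let $\mathcal K$ denote complex conjugation. The model is symmetric under $\vec\delta\to-\vec\delta$ combined with $\mathcal K$ for even $q$, and with $i\sigma_y\mathcal K$ for odd $q$. This operator squares to $(-1)^q$.

We claim the following. \emph{If a line bundle of charge $q$ on a sphere or spherical shell has an antiunitary symmetry $A$ covering $\vec\delta\to-\vec\delta$, with $A^2=\pm1$, then $A^2=(-1)^q$. Moreover, there is a smooth unitary map $J$ from it to the lower band of $h_q$ that intertwines the two symmetries.}

The linear maps between the two bundles form a line bundle of zero charge. It carries an antiunitary symmetry $A'$ with $A'^2=(-1)^qA^2$. Choose a smooth unit section $v$ and write $A'v(\vec\delta)=e^{i\chi(\vec\delta)}v(-\vec\delta)$. The real function $\chi$ can be taken smooth because the shell is simply connected. Then $A'^2=e^{i[\chi(-\vec\delta)-\chi(\vec\delta)]}$. The exponent is constant and odd in $\vec\delta$, so it vanishes. Hence $A'^2=1$, and $J=e^{i\chi/2}v$ satisfies $A'J(\vec\delta)=J(-\vec\delta)$. This proves the claim.

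On the Slater determinant of $n$ bands we have $A^2=(-1)^{n\kappa}$, and Eq.~\eqref{c4} follows.

\section{Lattice models with prescribed Weyl points}
\label{app:models}

Here we prove the sufficiency in (II). We first express the symmetries as conditions on a Bloch matrix. We then show that any symmetric line bundle with point singularities has the same charges as the lowest band of some finite-range model. Finally we construct the required line bundles.

\subsection*{Gauge choice}

On wave functions $\psi:\Z^3\to\mathbb C^M$ we set
\begin{equation}
\begin{split}
L_{1,3}\psi(\vec r)&=\psi(\vec r+\vec e_{1,3}),\\
L_2\psi(\vec r)&=(-1)^{\varphi r_1}\psi(\vec r+\vec e_2),\\
P\psi(\vec r)&=(-1)^{r_3}U_P\psi(-\vec r),\\
T\psi(\vec r)&=U_T\psi(\vec r).
\end{split}
\label{gauge}
\end{equation}
Here $U_P$ is unitary, $U_T$ is antiunitary, they commute, $U_P^2=1$ and $U_T^2=\epsilon$. If only $PT$ is imposed, we use $\Theta\psi(\vec r)=(-1)^{r_3}U_\Theta\psi(-\vec r)$, with $U_\Theta$ antiunitary and $U_\Theta^2=1$. These operators obey the relations of Secs.~\ref{sec:signs} and \ref{sec:conf}.

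For $\varphi=0$ the Bloch matrix $h(\vec k)$ acts on $V=\mathbb C^M$. For $\varphi=1$ we write $\psi(\vec r)=e^{i\vec k\cdot\vec r}u(r_2\bmod 2)$, so that $V=\mathbb C^2\otimes\mathbb C^M$, with Pauli matrices $\tau_i$ on the first factor and $\tau_z=(-1)^{r_2}$. In both cases we let each $k_j$ have period $2\pi$. The symmetries read
\begin{equation}
h(g\vec k)=U_gh(\vec k)U_g^{-1},
\label{cov}
\end{equation}
with $P\vec k=\vec Q-\vec k$, $T\vec k=-\vec k$ and $\Theta\vec k=\vec k+\vec Q$. For $\varphi=1$ there are two more generators, $X_1$ and $X_2$. They shift $k_1$ and $k_2$ by $\pi$, with $U_{X_1}=\tau_x$ and $U_{X_2}=\tau_z$.

Conversely, any Hermitian trigonometric polynomial obeying Eq.~\eqref{cov} defines a finite-range model of the class. For $\varphi=1$ its terms must have the form $e^{i\vec k\cdot\vec a}\tau_z^{a_1}\tau_x^{a_2}\otimes w_{\vec a}$. Such a term is the hopping $\psi(\vec r)\mapsto(-1)^{a_1r_2}w_{\vec a}\psi(\vec r+\vec a)$, which commutes with all the $L_j$.

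We denote by $G$ the finite Abelian group of these maps of the $\vec k$ torus, and by $G_0$ its unitary subgroup. A \emph{module} is a finite-dimensional space with operators $U_g$ obeying the relations above. Explicitly, $U_{X_1}$ and $U_{X_2}$ anticommute, the other pairs of generators commute, $U_T^2=\epsilon$, and the other generators square to one. Every module arises from Eq.~\eqref{gauge}: for $\varphi=1$, take $\mathbb C^M$ to be the eigenspace $U_{X_2}=1$.

A \emph{band} is a smooth rank-one projector $\Pi(\vec k)$ on a module, obeying Eq.~\eqref{cov} and defined outside a finite invariant set $W$. When $P$ is imposed, we require that $W$ contain no point with $\vec p=\vec Q-\vec p$. A point of $W$ then has a trivial stabilizer, unless $T$ is imposed and the point lies over some $\vec\Gamma$. In that case the stabilizer is generated by one antiunitary element. The same definitions apply with $G_0$ in place of $G$.

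\subsection*{From a band to a finite-range Hamiltonian}

\emph{Given a band with charges $q$, for $G$ or for $G_0$, there is a Hamiltonian with that symmetry, with $n=1$ and charges $q$, having all the properties listed at the end of (II).}

Surround the points $w\in W$ by disjoint balls of radius $3R$, with local coordinates $\vec\delta$. For one point $w$ in each orbit, take a space $\mathbb C^2_w$ carrying the model $h_{q(w)}$ of Eq.~\eqref{local}. If the stabilizer is nontrivial, let its generator act as $\mathcal K$ or $i\sigma_y\mathcal K$, according to the parity of $q(w)$. By Appendix~\ref{app:parity}, this operator has the same square as on $V$. Inducing from the stabilizers gives a module $V'=\bigoplus_{w\in W}\mathbb C^2_w$ and a symmetric family of local models. We multiply them by smooth positive symmetric functions, equal to one near the centers, so that their eigenvalues are $\pm1$ for $|\vec\delta|\geq R$.

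On each shell $R\leq|\vec\delta|\leq3R$, the range of $\Pi$ and the lower band of the local model have equal charges. They are therefore related by a smooth unitary map $J$. Appendix~\ref{app:parity} allows us to choose $J$ compatible with the stabilizer, and we transport it to the other shells by symmetry. Let $\alpha(|\vec\delta|)$ be smooth, equal to $\pi/2$ for $|\vec\delta|\leq2R$ and to zero near $3R$. In $V\oplus V'$, let $\tilde\Pi$ be the projector on the line
\begin{equation}
\{\,v\cos\alpha\oplus Jv\sin\alpha\ :\ \Pi v=v\,\}
\end{equation}
on the shells, and let $\tilde\Pi=\Pi\oplus0$ outside the balls.

Outside the inner balls of radius $R$ we set $\tilde h=1-2\tilde\Pi$. For $|\vec\delta|\leq2R$ we let $\tilde h$ be the local model on $\mathbb C^2_w$ and the identity on its orthogonal complement. The two definitions agree where they overlap. The smooth matrix $\tilde h$ has all the required properties except finite range. In particular, it is gapped at the points of $W$ with $q=0$.

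Let $d(\vec k)$ be the distance from $W$, with $d=1$ if $W$ is empty, and let $\nu=\max(1,\max|q|)$. By Eq.~\eqref{local}, the eigenvalues of $\tilde h$ obey $|E|\geq c_0d^{\nu}$ for some $c_0>0$. The Fourier partial sums of $\tilde h$ converge to it with all derivatives. Their derivatives up to order $\nu$ at the finitely many points of $W$ can be corrected exactly by trigonometric interpolation. The correction has a fixed degree and tends to zero. By Taylor's theorem, for any $\xi>0$ there is thus a trigonometric polynomial $h$ with
\begin{equation}
\|h(\vec k)-\tilde h(\vec k)\|\leq\xi\,d(\vec k)^{\nu+1}.
\end{equation}
Taking the Hermitian part and averaging over the symmetry group preserves this bound. For small $\xi$, the linear interpolation between $\tilde h$ and $h$ is invertible outside $W$. Hence $h$ has one negative band there, with charges $q$. On $W$ the two matrices and their first derivatives coincide, so the nodes are at zero energy and the cones with $|q|=1$ are simple. This proves the statement.

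\subsection*{Construction of the bands}

\emph{Pairs of nodes.} With $\vec y=\vec p-\vec Q/2$, the standard two-band model
\begin{equation}
\sigma_x\sin y_1+\sigma_y\sin y_2+\sigma_z\Big(2-\sum_j\cos y_j\Big)
\end{equation}
has exactly two nodes, with charges $\pm1$, and is $P$ symmetric with $U_P=\sigma_z$. A smooth deformation of the reduced BZ moves the nodes to any two distinct points. A deformation commuting with $P$ moves them to any two distinct points exchanged by $P$. To obtain it, compose small moves, each supported in a ball and in its disjoint $P$ image. This suffices because the complement of the fixed points of $P$ is connected.

Charges add under tensor products. We therefore obtain a rank-one projector $\Pi_0(\vec p)$ with any neutral configuration $q_0$. We also obtain a $P$ symmetric one with any $q_0$ such that $q_0(\vec Q-\vec p)=-q_0(\vec p)$. We call these configurations \emph{admissible} in the cases (a) and (b) of (II), respectively. Since $\Pi_0$ depends only on $\vec p$, we let the $X_j$ act trivially on its space.

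\emph{Even configurations.} Let $A=\Theta$ in case (a) and $A=T$ in case (b). They act on charges as $(\Theta q_0)(\vec p)=-q_0(\vec p+\vec Q)$ and $(Tq_0)(\vec p)=q_0(-\vec p)$. We call $q$ \emph{even} if it obeys the conditions of (II) for even $n$. Every even $q$ can be written as
\begin{equation}
q=q_0+Aq_0,\qquad q_0\ \text{admissible}.
\label{split}
\end{equation}
In case (a), restrict $q$ to one point of each pair $\{\vec p,\vec p+\vec Q\}$. The total charge is an even number $2j$. Then subtract $j$ at both points of an arbitrary pair, which does not change $q_0+\Theta q_0$. In case (b), restrict $q$ to the points $\vec p$ and $\vec Q-\vec p$ of each quartet, and set $q_0=q/2$ at the momenta $\vec\Gamma$.

Consider now the projector
\begin{equation}
\Pi_0(\vec p)\otimes\Pi_0(A\vec p)^* .
\label{norm}
\end{equation}
It has charges $q$. It is symmetric if the unitary operators act as $U_g\otimes U_g^*$ and $U_A$ is complex conjugation followed by the exchange of the factors. All these operators commute and square to one. Tensoring a band with \eqref{norm} thus gives a band of the same class, with its charges changed by any chosen even configuration.

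\emph{Odd $n$.} We need one reference band in each class. For $(\varphi,\epsilon)=(0,+)$ we take a constant one. For $(0,-)$ we take the lower band of
\begin{equation}
(\sigma_x\sin p_1+\sigma_y\sin p_2)\cos p_3+\sigma_z\sin p_3,
\end{equation}
with $U_P=1$ and $U_T=i\sigma_y\mathcal K$. Its nodes are simple cones at the eight $\vec\Gamma$. For $(1,+)$ we take the lower band of
\begin{equation}
\tau_z\cos k_1+\tau_x\cos k_2+\tau_y\sin(k_3-k_1-k_2),
\end{equation}
with $U_P=1$ and $U_T=\mathcal K$. This is the $\pi$-flux cubic model in our coordinates, with simple cones at $\vec p=(\pi,\pi,0)$ and $(\pi,\pi,\pi)$. For $(1,-)$ we take the tensor product of the last two bands, whose charge is odd exactly at the other six $\vec\Gamma$. In case (a) we use the bands with $\epsilon=+1$.

In each class the charges $q_{\rm ref}$ of the reference band obey the conditions for odd $n$. If $q$ obeys them too, then $q-q_{\rm ref}$ is even. Tensoring with \eqref{norm} gives a band with charges $q$, and hence a Hamiltonian with $n=1$.

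\emph{Even $n$.} The subgroup $G_0$ admits a band without nodes. For $\varphi=0$ it is constant. For $\varphi=1$ it is the lower band of the gapped matrix
\begin{equation}
\tau_z\cos k_1+\tau_x\cos k_2+\tau_y\sin k_1\sin k_2,
\label{chern}
\end{equation}
with $U_P=1$. Tensoring it with $\Pi_0$, we realize any admissible $q_0$ by a $G_0$ symmetric Hamiltonian $h_0$ with $n=1$. Then
\begin{equation}
h(\vec k)=h_0(\vec k)\oplus h_0(A\vec k)^*
\label{double}
\end{equation}
has $n=2$ and charges $q_0+Aq_0$. It is $G$ symmetric, with unitary operators $U_g\oplus U_g^*$ and $U_A(u,v)=(\epsilon v^*,u^*)$. Here $\epsilon=1$ in case (a).

In case (b), the choice of $q_0$ given after Eq.~\eqref{split} proves (II) for $n=2$. The two blocks share nodes only at the momenta $\vec\Gamma$ where $q$ is even and nonzero.

In case (a) with $\varphi=0$, the conditions do not depend on $n$, and we add a filled flat band to the solution for $n=1$. With $\varphi=1$ and all charges even, we use Eq.~\eqref{double} with $q_0=q/2$. With $\varphi=1$ and some odd charge, we split $q$ into one pair of odd nodes and the remainder. The two parts have disjoint supports and each obeys the conditions for $n=1$, so we take the direct sum of their Hamiltonians.

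In every class, $q=0$ gives an insulator with $n=2$. Adding copies of it to the solutions with $n=1,2$ yields all values of $n$, and completes the proof of (II).

\section{General space groups}
\label{app:groups}

To complete the proof of (I), fix a magnetic space group containing $PT$ and a class with $\Sigma=0$. By Appendix~\ref{app:models}, there is a Hamiltonian $H_0$ with the same algebra of unitary translations and with exactly two simple cones in the reduced BZ. They lie at zero energy, at arbitrary distinct points $\vec p_\pm$. We induce this representation of the translations to the whole projective group. This amounts to taking one copy of the lattice for each of the finitely many cosets $g$ of the translation subgroup, transformed by $g$ and carrying the Hamiltonian $gH_0g^{-1}$. The direct sum belongs to the prescribed class, and its nodes are at the points $g\vec p_\pm$.

Each $g$ acts on the reduced BZ by an affine map. Its linear part is the point-group matrix of $g$, multiplied by $-1$ if $g$ is antiunitary. This is the identity only for the trivial coset and for the coset of $\Theta$, and the latter acts as the shift by $\vec Q\neq0$. Distinct cosets therefore act as distinct affine maps, which agree only on sets of measure zero. For almost every choice of $\vec p_\pm$ all the points $g\vec p_\pm$ are different, and each of them is a simple Weyl cone.

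\section{A $P$ and $T$ invariant model with two nodes}
\label{app:pair}

In the class $(0,+)$, take $U_P=\sigma_z$, $U_T=\mathcal K$ and
\begin{multline}
h=\sigma_x\sin p_1\sin p_3+\sigma_y\sin p_2\\
+\sigma_z\left(\mu+2-\cos p_1-\cos p_2-\sin^2p_3\right).
\end{multline}
This matrix obeys Eq.~\eqref{cov}. For $\mu>-1$ the last coefficient is positive whenever $p_1=\pi$ or $p_2=\pi$. The nodes thus have $p_2=0$, and either $p_1=0$ and $\sin^2p_3=\mu$, or $\sin p_3=0$ and $\cos p_1=1+\mu$.

For $0<|\mu|<1$ there are four simple cones, and for $\mu>1$ the system is an insulator. At the tuned value $\mu=0$ the only nodes are $\vec p=0$ and $\vec p=\vec Q$. Near the origin the $\sigma_y$ term is linear in $p_2$, and at $p_2=0$ the other two coefficients are approximately $p_1p_3$ and $p_1^2/2-p_3^2$. This pair winds twice around the origin, so the two nodes have charges $\pm2$. By Eqs.~\eqref{c1} and \eqref{c2}, no $PT$ invariant Weyl semimetal has fewer nodes, and a single pair cannot have smaller charges.

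\end{document}
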